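\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title{On the Optimal Convergence Rate of Osborne's Iteration\\ in the Maximum Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case convergence rate of Osborne's iteration for balancing an $n\times n$ matrix in the maximum norm. For every order of updates, $O(n^2\log(n\rho/\epsilon))$ rounds reduce the imbalance from $\rho$ to $\epsilon$. For the original cyclic algorithm this is $O(n^3\log(n\rho/\epsilon))$ updates, which is optimal apart from the factor $n$ inside the logarithm. To this precision, it confirms Chen's conjecture that the directed cycle is the slowest input, and it answers a question of Schulman and Sinclair.
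\end{abstract}

\section{Introduction}\label{sec:intro}
Eigenvalue routines usually begin by balancing their input, that is, by applying a diagonal similarity after which each row has the same norm as the matching column. The standard method, due to Osborne \cite{Osborne} and to Parlett and Reinsch \cite{PR}, visits the indices in cyclic order and rescales one row and column at a time.

In the maximum norm, this method is a nonlinear averaging dynamics on a directed graph. A vertex averages the weights of its heaviest incoming and outgoing edges, and its other edges are dragged along. Chen \cite{Chen} proved in 1998 that the dynamics converges, and conjectured that the directed cycle is its slowest input.

The cycle needs $\Omega(n^3\log(\rho/\epsilon))$ updates to bring the imbalance from $\rho$ down to $\epsilon$. The best published upper bound is the $O(n^3\log(n\rho/\epsilon))$ bound of Schulman and Sinclair \cite{SS}, but it concerns a modified algorithm. Their version picks indices at random, and it performs first only the updates that raise a coordinate and then only those that lower one. They conjectured that the choice between random and cyclic order matters little. They also asked for an analysis of arbitrary update sequences, and whether separating the two kinds of update improves the rate. We show that the unmodified algorithm attains the same bound.

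The existing analyses use tools that are not available here. For the $\ell_p$ norms with finite $p$ there is a smooth convex potential, which gives bounds polynomial in $1/\epsilon$ \cite{ORY,AP,CAD}. The potential in \cite{SS} measures the distance to a limit that is independent of the schedule only because the updates are one-sided. For the related Lipschitz learning dynamics on undirected graphs, Amir, Nazarov and Peres \cite{ANP} follow a concave modulus of continuity. That setting has no competing cycles of different mean weights, which are the main difficulty below.

We instead adapt the method by which Mohajer and Touri \cite{MT} bounded the termination time of the scalar Hegselmann--Krause dynamics. They follow a linear function of the extreme agents, show that it drops by a definite amount unless the extreme group grows, and charge each phase to the agents that freeze. Our extreme objects are the heaviest edges that can still move, and our linear functions are sums along paths of such edges. In each round, either the Lyapunov function drops, or some vertices are so nearly at rest that we can freeze them in an auxiliary run. The function rises only between phases, and the rises are charged to vertices frozen soon afterwards. One further idea is borrowed: comparing a path with its one-edge extension and truncation comes from the backtracking strategy for tug-of-war \cite{PSSW} and from \cite{ANP}.

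Section~\ref{sec:problem} defines the dynamics and states the result. Section~\ref{sec:lyap} recalls two known facts, constructs the Lyapunov function and gives the proof. Section~\ref{sec:conclusion} lists the questions that remain.

\section{Problem Statement}\label{sec:problem}
Let $A=(a_{uv})$ be an irreducible $n\times n$ complex matrix, $n\ge2$. Let $G$ be the strongly connected digraph on $[n]$ with an edge $(u,v)$ whenever $a_{uv}\neq0$, and put $\alpha_{uv}=\log|a_{uv}|$. A nonzero diagonal entry is a loop, which counts as both incoming and outgoing. To ignore the diagonal, as is often done, set it to zero first.

A state $p\in\mathbb{R}^n$ represents the matrix $\mathrm{diag}(e^{p})\,A\,\mathrm{diag}(e^{-p})$. It gives the edge $(u,v)$ the weight
\[
w_{uv}=\alpha_{uv}+p_u-p_v .
\]
Write $\inn_v$ and $\out_v$ for the largest weights entering and leaving $v$. An \emph{update} at $v$ replaces $p_v$ by
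\begin{equation}\label{eq:update}
F_v(p)=p_v+\frac{\inn_v-\out_v}{2}
=\frac12\max_{(u,v)\in G}(p_u+\alpha_{uv})+\frac12\min_{(v,u)\in G}(p_u-\alpha_{vu}).
\end{equation}
The \emph{imbalance} of $p$ is $\max_v|\inn_v-\out_v|=2\|F(p)-p\|$, where $\|\cdot\|$ is the maximum norm. A state of imbalance zero is \emph{balanced}. The iteration starts at $p=0$, whose imbalance we call $\rho$.

A \emph{schedule} is an infinite sequence of vertices, divided into consecutive finite \emph{rounds}, each containing every vertex at least once. The cyclic schedule has $1,\dots,n$ as every round. Let $T(\epsilon)$ be the least number of rounds after which the imbalance never exceeds $\epsilon$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every irreducible $A$, every schedule and every $0<\epsilon<\rho$,
\[
T(\epsilon)\le Cn^2\log(n\rho/\epsilon).
\]
\end{theorem}

So the cyclic algorithm needs $O(n^3\log(n\rho/\epsilon))$ updates. With independent uniform indices a round takes $O(n\log n)$ updates in expectation, which costs one more factor $\log n$.

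For completeness we check the known lower bound. Take $n\ge6$ even and $\beta=\cos(2\pi/n)$. On the directed cycle $\mathbb{Z}_n$, put $\alpha_{j,j+1}=q_j-q_{j+1}$ with $q_j=\cos(2\pi j/n)$, so that $\rho=2(1-\beta)$. An update replaces a coordinate of $y=p+q$ by the mean of its two neighbors. Use the cyclic order that lists the odd vertices first. After $t\ge1$ rounds, $y_j=\beta^{2t-1}q_j$ for odd $j$ and $y_j=\beta^{2t}q_j$ for even $j$. The imbalance at vertex $1$ is then $(1+\beta)\beta^{2t}\rho$, so $T(\epsilon)=\Omega(n^2\log(\rho/\epsilon))$. In particular, the worst case is $\Theta(n^2\log(\rho/\epsilon))$ rounds when $\epsilon\le\rho/n$.

\section{The Lyapunov Function}\label{sec:lyap}
We start with two known facts. The first is immediate from \eqref{eq:update}.

\begin{lemma}\label{lm:lip}
For all $p,q$ and $v$, we have $|F_v(p)-F_v(q)|\le\|p-q\|$. Hence a run never increases its distance from a balanced state.
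\end{lemma}

\begin{lemma}[Schneider and Schneider \cite{SchSch}]\label{lm:maxbal}
Every strongly connected weighted digraph has a state in which, for each nonempty proper set of vertices, the largest weight leaving the set equals the largest weight entering it.
\end{lemma}

Such a state is called \emph{max-balanced}. In it, every edge $(u,v)$ lies on a cycle that has no lighter edge. Otherwise the set reachable from $v$ along edges at least as heavy as $(u,v)$ would miss $u$ and violate the lemma. In particular a max-balanced state is balanced.

Theorem~\ref{thm:main} will follow from the next lemma, whose proof takes up most of this section.

\begin{lemma}\label{lm:half}
Let $C_0=4\cdot10^6$. If a run stays forever within distance $D>0$ of some vector, then after $C_0n^2$ rounds it stays forever within distance $D/2$ of some vector.
\end{lemma}

The dynamics commutes with multiplying $\alpha$ and $p$ by a positive constant, so we assume $D=48n$. We build an auxiliary run that follows the same schedule but skips the updates at a growing set of \emph{pinned} vertices. The other vertices are \emph{free}, and an edge is \emph{free} if it has a free endpoint. Pinning a set $V$ has \emph{cost at most} $\eta$ if the following holds: had we continued without this or any later pinning, no coordinate in $V$ would ever have differed from its present value by more than $\eta$.

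\begin{lemma}\label{lm:pin}
The distance between the auxiliary and the original run never exceeds the total cost of the pinnings.
\end{lemma}
\begin{proof}
Compare the run that makes the first $s$ pinnings with the run that makes the first $s-1$. They agree until the $s$-th pinning, of cost at most $\eta$. Afterwards, their newly pinned coordinates differ by at most $\eta$, and their previously pinned coordinates agree. By Lemma~\ref{lm:lip} and induction over the updates, their free coordinates also differ by at most $\eta$. Now sum over $s$.
\end{proof}

We will pin all $n$ vertices within $C_0n^2$ rounds, in such a way that
\begin{equation}\label{eq:cost}
\text{every pinning of $\nu$ new vertices has cost at most $24\nu$.}
\end{equation}
The auxiliary run is then constant, and the original run stays within $24n=D/2$ of it, as Lemma~\ref{lm:half} requires.

From now on we work with the auxiliary run, which we divide into phases. The following quantities are fixed at the start of a phase, except for the depths, which change with the state.

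\begin{defi}
The \emph{ceiling} $\theta$ is the largest weight of a free edge, and the \emph{depth} of an edge $e$ is $d_e=\theta-w_e$.

Apply Lemma~\ref{lm:maxbal} to each strong component of the subgraph induced by the free vertices. For an edge $e$ inside a component, let $x_e$ be its depth in the resulting max-balanced state. For all other edges let $x_e=\infty$.

For $h\in[0,4]$, the \emph{$h$-blocks} are the strong components, singletons included, of the graph formed by the free vertices and the edges with $x_e\le h$. Let $c_v$ be the least $x_e$ over the edges at $v$. At any moment of the phase, $v$ is \emph{$h$-anchored} if it is pinned or $c_v\le h$.
\end{defi}

Until the last step of a phase, we will pin only entire $4$-blocks. Three properties therefore hold throughout the phase.
\begin{enumerate}
\item[(P1)] Free edges have $d_e\ge0$. Indeed, an update at $v$ leaves loops unchanged and gives every other edge at $v$ weight at most $(\inn_v+\out_v)/2$.
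\item[(P2)] Along a closed walk through free vertices, $\sum x_e=\sum d_e$, because the weight of a closed walk does not depend on the state.
\item[(P3)] An edge $e$ at a free vertex with $x_e\le4$ lies on a cycle of free vertices whose edges $f$ all have $x_f\le x_e$. So $x_e\ge0$, and both ends of $e$ lie in one $h$-block when $x_e\le h$.
\end{enumerate}

A walk is \emph{admissible} if all its edges and all its interior vertices are currently free. Walks with no edges are admissible. A \emph{path} is a walk whose vertices are distinct, except that its two ends may coincide.

\begin{defi}
For $h\in[0,4]$, the \emph{score} of a walk $P$ is
\[
S_h(P)=\sum_{e\in P}\big(\min(x_e,h)-d_e\big).
\]
Let $X_h$ be the largest score of an admissible walk, and let $Y_h(b)$ be the largest score of an admissible walk ending at $b$.
\end{defi}

The score of a walk from $a$ to $b$ is $p_a-p_b$ plus a constant. By (P2), a closed walk through free vertices has score at most $0$, with equality if all its edges have $x_e\le h$. Erasing such closed subwalks turns an admissible walk into an admissible path with the same ends and no smaller score. So the maxima exist and are nonnegative, and $X_h$ is continuous and nondecreasing in $h$.

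Reversing all edges and negating $p$ preserves the dynamics and all scores. Every statement about the last vertex of a walk thus has a counterpart for the first vertex. We refer to this as \emph{symmetry}.

\begin{lemma}\label{lm:mono}
Let $h\in[0,4]$.
\begin{enumerate}
\item[(a)] An update at a vertex other than $b$ does not increase $Y_h(b)$.
\item[(b)] Neither an update nor a pinning increases $X_h$.
\item[(c)] If nothing more is pinned, an $h$-anchored vertex never moves from its present value by more than the present $X_h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that an update changes the free coordinate $p_a$ by $z$. Let $f$ be an edge of least depth entering $a$. Then $z\le(d_g-d_f)/2$ for every edge $g$ leaving $a$. Let $Q$ be an admissible walk from $a$ to $b$, and assume that $a\ne b$ or $c_a\le h$. We claim that, with all scores evaluated before the update,
\begin{equation}\label{eq:step}
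S_h(Q)+z\le Y_h(b).
\end{equation}

If $c_a>h$, write $Q=gQ'$, where $g$ is the first edge. Then $S_h(f)=h-d_f$ and $S_h(g)=h-d_g$, so
\[
S_h(Q)+z\le\tfrac12\big(S_h(fQ)+S_h(Q')\big).
\]

If $c_a\le h$, then (P3) gives a cycle through $a$ whose edges all have $x_e\le c_a$. Write it as $gR$, where $g$ leaves $a$, so that $x_g=c_a$. The cycle has score $0$, so $S_h(R)=d_g-c_a$. Also $S_h(f)\ge c_a-d_f$. Therefore
\[
S_h(Q)+z\le\tfrac12\big(S_h(fQ)+S_h(RQ)\big).
\]
In both cases the walks on the right are admissible and end at $b$, which proves \eqref{eq:step}.

An update at $a\neq b$ changes the score of a walk ending at $b$ only if the walk starts at $a$, and then by $z$. This gives (a). Part (b) follows from (a) and symmetry, since the score of a closed walk is constant and pinning only removes admissible walks.

For (c), let $b$ be free with $c_b\le h$. We check that $p_b+Y_h(b)$ never increases. Updates at other vertices are covered by (a). An update at $b$ leaves $p_b+S_h(Q)$ unchanged if $Q$ ends at $b$ and starts elsewhere, and \eqref{eq:step} covers the walks from $b$ to $b$. Since $0\le Y_h(b)\le X_h$, the coordinate $p_b$ never rises by more than $X_h$. The lower bound follows by symmetry.
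\end{proof}

At the start of the phase, let $k$ be the largest number of edges in an admissible path of average depth at most $4$. We call such a longest path the \emph{witness} of the phase. Some free edge has depth $0$, so $1\le k\le n$. A path of positive score has average depth below $4$. By (P1) and Lemma~\ref{lm:mono}(b), throughout the phase
\begin{equation}\label{eq:Xk}
X_h\le4k\qquad\text{for all } h\in[0,4].
\end{equation}

If at least $k$ free vertices have $c_v\le4$, we pin all of them at once. They form a union of $4$-blocks, and the cost is at most $4k$ by Lemma~\ref{lm:mono}(c), in accordance with \eqref{eq:cost}. In either case, fewer than $k$ free vertices now have $c_v\le4$. Let $N(s)$ be the number of $s$-blocks formed by the vertices that are free at this point, and put $m(s)=N(0)-N(s)$. Then $m$ is nondecreasing and $0\le m(s)<k$ on $[0,4]$.

\begin{defi}
Put $\delta=1/(20k)$ and
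\[
\Psi(h)=10k(h-2)^2-\int_0^h m(s)\,ds+\Psi_0,
\]
where $\Psi_0$ is chosen so that the minimum of $\Psi$ on $[0,4]$ is $0$. The \emph{Lyapunov function} of the phase is
\[
\cL=\max_{0\le h\le4}\big(X_h-\Psi(h)\big).
\]
\end{defi}

Evaluating at $h=2$ shows that $\Psi_0\ge0$. Hence
\begin{equation}\label{eq:edge}
\Psi(h)\ge6k>X_h\qquad\text{whenever } |h-2|\ge1 .
\end{equation}
By Lemma~\ref{lm:mono}(b) and \eqref{eq:Xk}, $\cL$ is nonincreasing during the phase and lies in $[0,4k]$. The quadratic term in $\Psi$ will force $\cL$ to drop. The integral term compensates for the corners of the functions $h\mapsto\min(x_e,h)$.

In Section~\ref{sec:single} we show that a phase lowers the ceiling in $O(k^2)$ rounds, apart from rounds in which the pinned set grows. In Section~\ref{sec:all} we add up the phases.

\subsection{A Single Phase}\label{sec:single}
The phase continues, round by round, as long as $\cL>1/2$. Let $\cI$ be the set of its rounds in which $\cL$ falls by less than $\delta/2$ and remains above $1/2$. Let $\cD$ be the set of its other rounds. Every round in $\cD$, except possibly the last, lowers $\cL$ by at least $1/(40k)$. So
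\begin{equation}\label{eq:D}
|\cD|\le160k^2+1\le161k^2 .
\end{equation}
We first identify the updates that make progress. We then show that each round in $\cI$ lets us pin at least one vertex.

\paragraph{Variation of $\cL$ at an endpoint that is not anchored.}
The next lemma bounds the corners of the score of a well-chosen walk.

\begin{lemma}\label{lm:corner}
Let $b$ be free, let $a\neq b$ and $h\in[0,4]$, and suppose that there is an admissible walk from $a$ to $b$. Among these walks, some maximizer $P$ of $S_h$ satisfies
\begin{equation}\label{eq:corner}
\#\{e\in P: s<x_e\le s'\}\le m(s')-m(s)
\end{equation}
whenever $0\le s\le h$ and $s\le s'\le4$.
\end{lemma}
\begin{proof}
For each maximizer, list how many of its edges take each value of $x$, from the largest value downward. Choose $P$ so that this list is lexicographically least, and fix $s\le h$.

Suppose that a subwalk $\pi$ of $P$ goes from a free vertex $u$ to a vertex $v$ in the same $s$-block, and contains an edge with $x_e>s$. Take walks $\pi'$ from $u$ to $v$ and $\pi''$ from $v$ to $u$ inside the block, using only edges with $x_e\le s$. Then
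\[
S_h(\pi)+S_h(\pi'')\le0=S_h(\pi')+S_h(\pi'').
\]
Replacing $\pi$ by $\pi'$ gives a maximizer with a smaller list, a contradiction.

So cutting $P$ at its edges with $x_e>s$ leaves pieces that lie in distinct $s$-blocks. (If $a$ is pinned, it is a piece by itself, and the first edge has $x_e>4$ by (P3).) The edges with $s<x_e\le s'$ therefore form a forest whose nodes are $s$-blocks. By (P3), each of its trees lies within one $s'$-block. Such a forest has at most $N(s)-N(s')$ edges.
\end{proof}

\begin{lemma}\label{lm:gain}
Let $1<h<3$, and let $b$ be a vertex that is not $(h+\delta)$-anchored. Immediately after an update at $b$,
\[
Y_h(b)-\Psi(h)\le\max(0,\cL-\delta/2),
\]
where $\cL$ is evaluated before the update.
\end{lemma}
\begin{proof}
Admissible walks from $b$ to $b$ have score at most $0$. For $a\ne b$, the update changes the scores of all walks from $a$ to $b$ by the same amount. So it suffices to treat the walk $P$ of Lemma~\ref{lm:corner}. Write $P=Rg$, where $g$ is the last edge, and let $f$ be an edge of least depth leaving $b$. Both $x_g$ and $x_f$ exceed $h+\delta$.

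Put $H(s)=S_s(R)-\Psi(s)$, evaluated before the update. The update increases the score of $P$ by at most $(d_g-d_f)/2$. The new value of $S_h(P)-\Psi(h)$ is thus at most
\begin{equation}\label{eq:new}
H(h)+h-\tfrac12(d_g+d_f).
\end{equation}

The function $H(s)+10k(s-2)^2$ has derivative $\#\{e\in R:x_e>s\}+m(s)$ at all but finitely many points. By \eqref{eq:corner}, this derivative is no smaller at $h+r$ than at $h-r$, for $0<r<\delta$. Integrating over $r$ gives
\[
H(h-\delta)+H(h+\delta)\ge2H(h)-20k\delta^2=2H(h)-\delta .
\]
Now apply the definition of $\cL$ to the walk $R$ with parameter $h-\delta$, and to the admissible walk $Rgf$ with parameter $h+\delta$:
\begin{align*}
2\cL&\ge H(h-\delta)+H(h+\delta)+2(h+\delta)-d_g-d_f\\
&\ge2H(h)+2h-d_g-d_f+\delta .
\end{align*}
So \eqref{eq:new} is at most $\cL-\delta/2$.
\end{proof}

\paragraph{Growth of the pinned set after a round in $\cI$.}
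At the end of such a round, choose an admissible path $P$ and a parameter $h$ with $S_h(P)-\Psi(h)=\cL>1/2$. By \eqref{eq:edge} we have $1<h<3$. Let $P$ go from $a$ to $b$ and have $\ell\ge1$ edges.

Both $a$ and $b$ are $(h+\delta)$-anchored. To see this, suppose that $b$ is not. Apply Lemma~\ref{lm:gain} to the last update at $b$ in the round, and Lemma~\ref{lm:mono}(a) to the updates after it. They show that $\cL\le\max(0,\cL'-\delta/2)$, where $\cL'$ is the value at the start of the round. This contradicts the definition of $\cI$. The same holds for $a$ by symmetry.

We now pin every free vertex of $P$, together with its entire $4$-block. Let $\nu\geq1$ be the number of vertices pinned. The path has at least $\max(1,\ell-1)$ free vertices, so $\ell\le2\nu$. To bound the cost, we estimate in three steps how far these vertices could move if nothing more were pinned.

First, $S_h(P)\le3\ell$ and $\Psi(h+\delta)-\Psi(h)\le10k(2\delta+\delta^2)\le2$. Hence
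\[
X_{h+\delta}\le\cL+\Psi(h+\delta)\le3\ell+2\le5\ell .
\]
By Lemma~\ref{lm:mono}(c), $a$ and $b$ move by at most $5\ell$.

Second, $P$ has positive score, so its total depth is at most $3\ell$. Depths stay nonnegative. So for $v$ on $P$, each of $p_v-p_b$ and $p_a-p_v$ can increase by at most $3\ell$. Thus $v$ moves by at most $8\ell$.

Third, two vertices $u,v$ of a free $4$-block $B$ lie on a closed walk with at most $2|B|$ edges, all having $x_e\le4$. By (P1) and (P2), the depth of its part from $u$ to $v$ stays in $[0,8|B|]$. So $p_u-p_v$ changes by at most $8|B|$.

The cost is therefore at most $8\ell+8\nu\le24\nu$, as required by \eqref{eq:cost}.

\paragraph{End of the phase.}
Once $\cL\le1/2$, let $h^\star$ minimize $\Psi$. Then $1<h^\star<3$ by \eqref{eq:edge}, and $X_{h^\star}\le1/2$. We pin all free vertices with $c_v\le h^\star$, if there are any, at cost at most $1/2$. An edge $e$ that is still free has $x_e>h^\star$ and is an admissible walk. So $h^\star-d_e\le1/2$, which gives $d_e>1/2$. Hence either all vertices are pinned, or the next phase begins with a ceiling that is lower by at least $1/2$.

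\subsection{The Entire Process}\label{sec:all}
Let phase $i$ have ceiling $\theta_i$ and a witness $P_i$ with $k_i$ edges. The rounds in the sets $\cI$ number at most $n$ over all phases, since each pins a vertex. By \eqref{eq:D}, it remains to bound $\sum_i k_i^2$. We do so by showing that a long witness forces many vertices to be pinned soon.

\begin{lemma}\label{lm:witness}
Let $r_i=\lceil1168n/k_i\rceil$. At least $k_i/4$ vertices are pinned during the phases in the interval $J_i=[i,i+r_i)$.
\end{lemma}
\begin{proof}
By \eqref{eq:cost} and Lemma~\ref{lm:pin}, the auxiliary run stays within $3D/2$ of a fixed vector. So no coordinate ever changes by more than $3D=144n$. The sum $\sum_{e\in P_i}(\theta_i-w_e)$ is at most $4k_i$ at the start of phase $i$, and it depends only on the two ends of $P_i$. At all later moments it is thus at most $4k_i+288n\le292n$.

Every term of the sum stays nonnegative, since the weight of an edge is at most $\theta_i$ while the edge is free and is constant afterwards. An edge that is still free after the phases in $J_i$ contributes at least $r_i/2$. So there are at most $584n/r_i\le k_i/2$ such edges, and none if the process has ended.

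Each of the other edges of $P_i$ had a free endpoint that has since been pinned. There are at least $k_i/2$ of them, and a vertex lies on at most two edges of $P_i$.
\end{proof}

In particular there are finitely many phases, and all vertices are eventually pinned. We finish with a Vitali covering argument. Go through the phases in order of decreasing $k_i$, and select $i$ if $J_i$ is disjoint from the intervals already selected. By Lemma~\ref{lm:witness}, the selected phases satisfy $\sum k_i\le4n$.

Every interval $J_j$ meets a selected $J_i$ with $k_i\ge k_j$, and hence with $r_i\le r_j$. Put $\gamma=1200n$. Then $|i-j|<r_j\le\gamma/k_j$, so that
\[
k_j\le\min\big(k_i,\ \gamma/|i-j|\big).
\]
The phases $j$ assigned in this way to one selected $i$ satisfy
\[
\sum_jk_j^2\le k_i^2+2\int_0^\infty\min(k_i,\gamma/s)^2\,ds=k_i^2+4\gamma k_i\le5\gamma k_i .
\]
Summing over the selected phases gives $\sum_jk_j^2\le20\gamma n=24000n^2$. All vertices are therefore pinned within $161\cdot24000n^2+n\le C_0n^2$ rounds. This proves Lemma~\ref{lm:half}.

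\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set of balanced states is closed, and it is nonempty by Lemma~\ref{lm:maxbal}. Let $D^\star>0$ be its distance from $0$. By Lemma~\ref{lm:lip}, every run from $0$ stays within $D^\star$ of a fixed balanced state. Applying Lemma~\ref{lm:half} $j$ times, we find that after $jC_0n^2$ rounds the run stays within $2^{-j}D^\star$ of a fixed vector.

So the run converges. Its limit $p^\infty$ is balanced, because $F$ is continuous and every vertex is updated infinitely often. After $jC_0n^2$ rounds we have
\begin{equation}\label{eq:rate}
\|p-p^\infty\|\le2^{1-j}D^\star ,
\end{equation}
and by Lemma~\ref{lm:lip} the imbalance is at most $4\|p-p^\infty\|\le2^{3-j}D^\star$.

It remains to bound $D^\star$, which does not depend on the schedule. Since $|F_v(p)|\le\|p\|+\rho/2$, one update increases $\|p\|$ by at most $\rho/2$. Take the cyclic schedule and $j=2$ in \eqref{eq:rate}. After $2C_0n^3$ updates, the state has norm at most $C_0n^3\rho$ and lies within $D^\star/2$ of a balanced state. Hence $D^\star\le2C_0n^3\rho$.

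For any schedule, choosing $j=\lceil\log_2(16C_0n^3\rho/\epsilon)\rceil$ now gives
\[
T(\epsilon)\le jC_0n^2=O\big(n^2\log(n\rho/\epsilon)\big).\qedhere
\]
\end{proof}

\section{Conclusion and Suggestions for Further Studies}\label{sec:conclusion}
Osborne's iteration in the maximum norm reaches imbalance $\epsilon$ within $O(n^2\log(n\rho/\epsilon))$ rounds, whatever the order of the updates. The original cyclic algorithm thus meets the bound of the modified algorithm in \cite{SS}, and no input is slower than the directed cycle by more than a constant factor once $\epsilon\le\rho/n$.

Two logarithmic gaps remain. We do not know whether the factor $n$ inside the logarithm is needed when $\epsilon$ is close to $\rho$. We also do not know whether independent random indices need the extra factor $\log n$ that comes from waiting for complete rounds. Finally, our analysis assumes exact arithmetic and does not cover implementations that round the scaling factors to powers of two.

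\end{document}
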